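\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rl}{\underline{r}}
\newcommand{\fl}{\underline{f}}
\newcommand{\fu}{\overline{f}}

\title{Calibrated Click-Through Auctions without Repairing Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a calibrated click-through auction, the seller ranks bidders using predictions of their click-through rates (CTRs), and each prediction must equal the expected CTR given that prediction. Chen, Li, Xu and Zuo gave an FPTAS for the revenue-maximizing predictions when values are private and the number of bidders is constant. Their proof rounds predictions to a grid and then repairs the calibration that rounding destroys.

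We give a short proof with no repair step. A linear program assigns each bidder an interval that contains her conditional mean CTR, and the seller announces that mean. Correctness follows from two uses of the tower property and a Lipschitz estimate. We also give a one-page proof of their second theorem, on prior-free signaling for two symmetric bidders. It removes the monotone hazard rate assumption and raises the constant from $0.995$ to $0.996$.
\end{abstract}

\section{Introduction}

Online advertisers commonly pay per click. The platform ranks them by bid times predicted \emph{click-through rate} (CTR), so its predictions determine both the winner and the price. Bergemann, D\"utting, Paes Leme and Zuo~\cite{BDPZ} asked which predictions maximize revenue if they must be \emph{calibrated}, that is, correct on average for each announced value. They assumed that the bidders' values are known. Chen, Li, Xu and Zuo~\cite{CLXZ} treated private values, and their main algorithmic result is an FPTAS for any constant number of bidders.

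The difficulty in their proof is that calibration is an equality, which rounding breaks. They set aside some probability mass, round every signal toward the middle of its range, and spend the reserved mass on extreme CTRs to restore each equality. A further estimate shows that the reserve suffices.

All of this is needed only because the signal values are fixed before the linear program is solved. We fix short intervals instead. The requirement that a conditional mean lie in a given interval is still linear, and it survives the merging of signals. Once the program is solved, we announce the conditional means themselves, which are automatically calibrated.

\subsection{Results}

Theorem~\ref{thm:fptas} is the FPTAS of \cite[Theorem~3.1]{CLXZ}, with the same multiplicative guarantee and running time bound. Its proof has two short lemmas. Lemma~\ref{lem:tower} replaces the rounding and repair. Lemma~\ref{lem:lip} proves that revenue is Lipschitz by viewing the auction as a posted price for each bidder, which avoids the expansion over winners and runners-up in~\cite{CLXZ}. We do not need their lower bound on the marginal probabilities of the CTRs.

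One hypothesis needs comment. Chen et al.\ assume that values have ``no point mass'', and they use this to mean that the densities are bounded \cite[Appendix~C.1]{CLXZ}. We make the same assumption and state it in that form. Appendix~\ref{app:mass}, which the proofs do not use, shows that the weaker literal reading would make the theorem false for any algorithm that writes its signals as fractions, as theirs and ours do.

Theorem~\ref{thm:sym} strengthens the prior-free guarantee of \cite[Theorem~4.2]{CLXZ}. Their scheme climbs a geometric ladder of signals whose step is exactly the optimal signal ratio. The ladder generally misses the lower CTR, so an extra signal pair is needed to restore calibration, and most of their proof bounds its probability. We adjust the step slightly so that the ladder fits, and the extra pair disappears.

\subsection{Additional Related Works}

Our linear program adapts a known device. Its interval constraints are the obedience constraints of Bayesian persuasion~\cite{KG,DX} for a receiver whose action is to name an interval containing her posterior mean. Candogan~\cite{Can} optimizes step functions of a posterior mean. The closest argument we know is Qiao's PTAS for the distance from calibration \cite[Section~5.3]{Qiao}. It pools predictions by interval, requires each pool's mean to lie in its interval, and uses the midpoint as a proxy in a dynamic program. Y.~Chen \cite[Section~5]{Chen} uses similar cell constraints in a linear program for a single risk-conscious receiver. Our contribution is to observe that this device, applied to each bidder separately, removes the main difficulty of~\cite{CLXZ}.

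Other approximation schemes in this area discretize posterior beliefs~\cite{BTXZ}, use instance-dependent grids of predictions~\cite{FT}, or exploit the structure of symmetric second-price auctions~\cite{DTWZ}. In Section~\ref{sec:sym}, the ladder is the ``dispersion along the diagonal'' of~\cite{BDPZ}. Its weights, the ratio $x^*$, and the comparison with uniform values come from~\cite{CLXZ}. What is new there is the choice of rungs and its analysis. We reprove every fact that we use, apart from the polynomial-time solvability of linear programs.

\section{Preliminaries}

There are $n\ge2$ bidders. The CTR vector $r\in\mathcal R^n$ has a known distribution $\lambda$, where $\mathcal R\subseteq[\rl,1]$ is finite and $\rl>0$. The values $v_i\ge0$ are independent of one another and of $r$. Value $v_i$ has distribution function $F_i$ and density $f_i$. In Section~\ref{sec:general} we assume that, for some finite $L$ and $M$,
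\[
f_i\le L\qquad\text{and}\qquad \E[v_i^2]\le M\qquad\text{for all } i.
\]

\medskip\noindent\textbf{Calibrated signaling.}
A \emph{signaling scheme} draws a signal vector $s$ from a distribution that depends only on $r$. It is \emph{calibrated} if
\[
\E[r_i\mid s_i]=s_i\qquad\text{for all } i.
\]
In particular, calibrated signals lie in $[\rl,1]$.

\medskip\noindent\textbf{The auction.}
Bidders bid their values, which is a dominant strategy. The bidder $i$ with the largest $v_is_i$ wins, is clicked with probability $r_i$, and pays per click
\[
p_i(s)=\max_{j\ne i}\,v_js_j/s_i .
\]
Ties have probability zero. Thus bidder $i$ wins exactly when $v_i$ exceeds the price $p_i(s)$, which is independent of $v_i$. Writing $\rho_i(p)=p\,(1-F_i(p))$ for the revenue of a posted price $p$, the expected revenue given $r$ and $s$ is
\begin{equation}\label{eq:rev}
R(r,s)=\sum_{i=1}^n r_i\,\E_v\big[\rho_i(p_i(s))\big].
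\end{equation}
A scheme earns $\E[R(r,s)]$, and $\OPT$ is the supremum of this quantity over calibrated schemes.

\section{Click-Through Auctions in General Environments}\label{sec:general}

\begin{theorem}\label{thm:fptas}
For every $\eps\in(0,1)$, a calibrated scheme with revenue at least $(1-O(\eps))\,\OPT$ can be computed in time $\poly(|\mathcal R|^n,(n/\eps)^n)$. The constant in $O(\eps)$ depends only on $\rl$, $L$ and $M$.
\end{theorem}

Let $m=\lceil n^2/\eps\rceil$. Cut $[\rl,1]$ into $m$ equal closed intervals $I_k=[g_{k-1},g_k]$, $k\in[m]$. A \emph{label vector} $a\in[m]^n$ names one interval for each bidder, and we write $g(a)=(g_{a_1},\dots,g_{a_n})$. We optimize over joint distributions $z$ of $(r,a)$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\max_{z\ge0}\quad&\sum_{r,a}z(r,a)\,R(r,g(a))\\
\text{subject to}\quad&\sum_a z(r,a)=\lambda(r)&&\forall r,\\
&\sum_{r,a:\,a_i=k}z(r,a)\,(r_i-g_{k-1})\ \ge\ 0\ \ge\sum_{r,a:\,a_i=k}z(r,a)\,(r_i-g_k)&&\forall i,k.
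\end{aligned}
\end{equation}
The last line says exactly that $\E[r_i\mid a_i]\in I_{a_i}$ almost surely.

\begin{algo}\label{alg:lp}
Compute an optimal solution $z$ of~\eqref{eq:lp}. On observing $r$, draw $a$ with probability $z(r,a)/\lambda(r)$, and send each bidder $i$ the signal $s_i=\E_z[r_i\mid a_i]$.
\end{algo}

The first lemma passes between calibrated schemes and feasible solutions.

\begin{lemma}\label{lem:tower}
\leavevmode
\begin{enumerate}
\item[(a)] Given a calibrated scheme, let $a_i$ be the least $k$ with $s_i\in I_k$. Then the distribution of $(r,a)$ is feasible for~\eqref{eq:lp}.
\item[(b)] Given a feasible distribution of $(r,a)$, let $s_i=\E[r_i\mid a_i]$. Then $s$ is calibrated and $s_i\in I_{a_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $a_i$ is a function of $s_i$,
\[
\E[r_i\mid a_i]=\E\big[\E[r_i\mid s_i]\bigm| a_i\big]=\E[s_i\mid a_i]\in I_{a_i}.
\]
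(b) Feasibility gives $s_i\in I_{a_i}$. Since $s_i$ is a function of $a_i$,
\[
\E[r_i\mid s_i]=\E\big[\E[r_i\mid a_i]\bigm| s_i\big]=s_i.\qedhere
\]
\end{proof}

The second lemma shows that the position of a signal within its interval hardly matters.

\begin{lemma}\label{lem:lip}
Let $C=2(\sqrt M+LM)/\rl^3$. For all $r,s,t\in[\rl,1]^n$,
\[
|R(r,s)-R(r,t)|\le Cn^2\,\|s-t\|_\infty
\qquad\text{and}\qquad
R(r,s)\ge \rl^2/(8L).
\]
\end{lemma}

\begin{proof}
Since $F_i$ is $L$-Lipschitz, for all $p,q\ge0$,
\begin{equation}\label{eq:rho}
|\rho_i(p)-\rho_i(q)|\le|p-q|+p\,|F_i(p)-F_i(q)|\le(1+Lp)\,|p-q|.
\end{equation}
Let $\delta=\|s-t\|_\infty$ and $V=\max_jv_j$. As $|s_j/s_i-t_j/t_i|\le2\delta/\rl^2$, the prices satisfy $|p_i(s)-p_i(t)|\le2\delta V/\rl^2$. They also satisfy $p_i(s)\le V/\rl$. By \eqref{eq:rev} and~\eqref{eq:rho},
\[
|R(r,s)-R(r,t)|\le n\,\E\Big[\Big(1+\frac{LV}{\rl}\Big)\frac{2\delta V}{\rl^2}\Big]\le Cn^2\delta,
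\]
where the last step uses $\E[V]\le n\sqrt M$ and $\E[V^2]\le nM$.

For the lower bound, both $v_1$ and $v_2$ exceed $1/(2L)$ with probability at least $1/4$. In that event the winner, whoever she is, pays at least $\rl/(2L)$ per click, and she is clicked with probability at least $\rl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
In both parts of Lemma~\ref{lem:tower} we have $\|s-g(a)\|_\infty\le1/m$. By Lemma~\ref{lem:lip}, the revenue $\E[R(r,s)]$ and the objective $\E[R(r,g(a))]$ therefore differ by at most $Cn^2/m\le C\eps$. By part~(a), program~\eqref{eq:lp} is feasible and its value is at least $\OPT-C\eps$. By part~(b), Algorithm~\ref{alg:lp} is calibrated and earns at least $\OPT-2C\eps$. Since $\OPT\ge\rl^2/(8L)$, this is at least $(1-16CL\eps/\rl^2)\,\OPT$.

The program has $(|\mathcal R|m)^n$ variables and $|\mathcal R|^n+2nm$ constraints, and $m\le(n/\eps)^3$. This gives the running time.
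\end{proof}

\begin{remark}[Computing the coefficients]
As in~\cite{CLXZ}, we have treated the numbers $R(r,g(a))$ as available. An additive error $O(\eps)$ in them only changes the constant, and this accuracy can be obtained from the $F_i$. Indeed, $p_i(s)$ has distribution function $p\mapsto\prod_{j\ne i}F_j(ps_i/s_j)$. Round $p_i(s)$ down to a multiple of $1/m$ and ignore values above $m$. Then~\eqref{eq:rev} becomes a sum of $O(nm^2)$ terms. The error is $O(n^2/m)$, by~\eqref{eq:rho} and Markov's inequality $\rho_i(p)\le M/p$.
\end{remark}

\begin{remark}[Reserve prices]
Lemma~\ref{lem:tower} does not involve the auction, so the algorithm has additive loss $O(\eps)$ for every Lipschitz objective. For a reserve price $p$, replace $p_i(s)$ by $\max\{p_i(s),p\}$ and $V$ by $\max\{V,p\}$. The Lipschitz estimate then holds with a constant that also depends on $p$. Dividing the loss by $\OPT$, when it is nonzero, gives the multiplicative guarantee of \cite[Corollary~3.3]{CLXZ} with an instance-dependent constant.
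\end{remark}

\section{Click-Through Auctions in Symmetric Environments}\label{sec:sym}

In this section $n=2$ and $\lambda(h,l)=\lambda(l,h)$ for all $h,l$. The two values have a common density $f$ supported on $[0,c]$, with $\fl\le f\le\fu$ on that interval. A scheme is \emph{prior-free} if it does not depend on $f$.

\begin{theorem}\label{thm:sym}
There is a prior-free calibrated scheme, computable in polynomial time, whose revenue is at least $0.996\,(\fl/\fu)^2\,\OPT$.
\end{theorem}

\subsection{The Optimal Signal Ratio for Uniform Values}

Let $U(r,s)$ denote $R(r,s)$ when the values are uniform on $[0,c]$. By symmetry it suffices to consider $r=(h,l)$ with $h\ge l$. Put
\[
\ell=l/h,\qquad x^*=(3+\ell)/4,\qquad U^*(r)=c\,h\,(x^*)^2/3 .
\]

\begin{lemma}\label{lem:unif}
For every $s$ we have $U(r,s)\le U^*(r)$. If $x=s_2/s_1\le1$, then
\[
U(r,s)=\big(1-(x/x^*-1)^2\big)\,U^*(r).
\]
\end{lemma}

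\begin{proof}
By scaling take $c=1$, so that $\rho_i(p)=p\max\{1-p,0\}$. For $x\le1$, equation~\eqref{eq:rev} gives $U=hA+lB$, where
\[
A=\int_0^1xv(1-xv)\,dv=\frac x2-\frac{x^2}3,\qquad
B=\int_0^x\frac vx\Big(1-\frac vx\Big)dv=\frac x6 .
\]
Hence $U=\frac h3(2x^*x-x^2)$, which is the stated formula. The reciprocal ratio $1/x$ earns $hB+lA$, which is no larger because $A\ge B$.
\end{proof}

\subsection{Construction of the Signaling Scheme}

If the two CTRs are equal, reveal them. Otherwise call them $h>l$. Given \emph{rungs} $l=\sigma_0<\sigma_1<\dots<\sigma_K=h$, define positive probabilities $q_1,\dots,q_K$, summing to one, by
\begin{equation}\label{eq:ladder}
q_k\,(h-\sigma_k)=q_{k+1}\,(\sigma_k-l)\qquad(1\le k<K).
\end{equation}
With probability $q_k$, send $\sigma_k$ to the bidder with CTR $h$ and $\sigma_{k-1}$ to the other bidder.

\begin{lemma}\label{lem:ladder}
This scheme is calibrated for every choice of rungs.
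\end{lemma}

\begin{proof}
It suffices to check calibration conditionally on the unordered pair $\{h,l\}$ with $h>l$. Put $q_0=q_{K+1}=0$, so that~\eqref{eq:ladder} also holds for $k=0$ and $k=K$. By symmetry, a given bidder has CTR $h$ and signal $\sigma_k$ with probability $q_k/2$. She has CTR $l$ and signal $\sigma_k$ with probability $q_{k+1}/2$. By~\eqref{eq:ladder}, her mean CTR given $\sigma_k$ is $\sigma_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

\begin{proof}
For $h>l$, let $K$ be the least integer with $(x^*)^K\le\ell$, and take
\[
x=\ell^{1/K},\qquad\sigma_k=h\,x^{K-k}.
\]
Every signal pair then has ratio $x$. The AM--GM inequality gives $\ell^{1/4}<(1+1+1+\ell)/4=x^*$, so $K\ge5$. By the choice of $K$, we have $1\le\ell/(x^*)^K<1/x^*\le4/3$. Therefore
\[
1\le x/x^*<(4/3)^{1/5}<1.06 .
\]
By Lemma~\ref{lem:unif}, every signal pair sent satisfies $U(r,s)\ge0.996\,U^*(r)$. This also holds when $h=l$, where the ratio is $x^*=1$.

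The joint density of the values lies between $(c\fl)^2$ and $(c\fu)^2$ times the uniform one, and payments are nonnegative. Hence $(c\fl)^2U\le R\le(c\fu)^2U$ pointwise. Our scheme thus earns at least $0.996\,(c\fl)^2\,\E[U^*(r)]$, while $\OPT\le(c\fu)^2\,\E[U^*(r)]$.

Finally, $K\le1+4\ln(1/\ell)/(1-\ell)=O(1+\log(1/\ell))$, so the scheme has polynomial size. To obtain rational signals, round each inner rung with relative error at most $(1-\ell)/(1000K)$. Since $x\le1-(1-\ell)/K$, the rungs stay in order, and Lemma~\ref{lem:ladder} still applies. Each ratio $x'$ of consecutive rungs has $|x'/x^*-1|\le0.062$, and $0.062^2<0.004$.
\end{proof}

\begin{remark}[Zero CTRs]
Section~4 of~\cite{CLXZ} also allows a CTR of zero, and so can we. A zero signal yields no revenue, so the upper bound on $\OPT$ is unchanged. For $l=0<h$, take $\sigma_0=0$ and $\sigma_k=h\,(3/4)^{21-k}$ for $1\le k\le21$. Every pair but the first has ratio $x^*=3/4$. The first has probability $q_1\le q_1/q_2=\sigma_1/(h-\sigma_1)<0.004$.
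\end{remark}

\section{Conclusions and Open Problems}

Both theorems of~\cite{CLXZ} have short proofs once the signals are chosen so that calibration never has to be restored. The linear program still has size exponential in $n$, and we do not know whether this can be avoided. The question in~\cite{CLXZ} of a simple prior-free scheme for three or more symmetric bidders is also not settled here.

\appendix

\section{Discussion on the No-Point-Mass Assumption}\label{app:mass}

This appendix is not used above. Suppose that the $F_i$ are only assumed continuous, with finite means. Then each $\rho_i$ is bounded and continuous, so $R$ is uniformly continuous on $[\rl,1]^{2n}$ by dominated convergence. The proof of Theorem~\ref{thm:fptas} shows that the revenue of Algorithm~\ref{alg:lp} still tends to $\OPT$ as $m\to\infty$. However, no polynomial bound is possible in this generality, even if the constants may depend on the instance.

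\begin{proposition}
There is a two-bidder instance, with $\mathcal R=\{1/2,1\}$ and bounded values that have a density, in which every calibrated scheme whose signals are ratios of $T$-bit integers earns at most $\OPT-\Omega(1/\log^2T)$. A $(1-O(\eps))$-approximation therefore requires $T\ge2^{\Omega(1/\sqrt\eps)}$.
\end{proposition}

\begin{proof}
Let $K=1000$, $\theta=2^{1/K}$ and $D=\theta-1<0.001$. The CTR vector is $(1,1/2)$ or $(1/2,1)$ with equal probability. Let $X$ have the absolutely continuous distribution function
\[
\varphi(d)=\frac1{1+\ln(1+\ln(D/d))},\qquad0<d\le D.
\]
Each value is an independent copy of a variable $v\in[1,\theta]$ that equals $1+X$ or $\theta-X$ with equal probability. Let $s_+$ and $s_-$ be the signals of the bidders with high and low CTR. The revenue is a function $G(y)$ of $y=s_+/s_-\in[1/2,2]$.

\medskip\noindent\textbf{Step 1: $G$ peaks sharply at $\theta$.}
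Say bidder~1 has the high CTR. For $y\ge\theta$ she always wins, so $G(y)=\E[v]/y$. For $y<1$ she loses with probability at least $1/2$, so $G(y)\le3\theta/4<G(\theta)-1/5$.

For $1\le y<\theta$, put $d=(\theta-y)/3$. She loses whenever $v_1\le1+d$ and $v_2\ge\theta-d$, which has probability at least $\varphi(d)^2/4$. Whenever she loses, the revenue $yv_1/2$ falls short of $v_2/y$ by at least $1-\theta/2>2/5$. Also $\E[v]/y-G(\theta)\le\theta-y=3d$. Hence
\[
G(\theta)-G(y)\ge\varphi(d)^2/10-3d\ge\varphi(d)^2/20 .
\]
The last step holds because $1/\varphi(d)\le1+\ln(D/d)\le2\sqrt{D/d}$, so that $\varphi(d)^2\ge250\,d$. Thus $\theta$ maximizes $G$. Lemma~\ref{lem:ladder} with rungs $\theta^k/2$, $0\le k\le K$, gives $\OPT=G(\theta)$.

\medskip\noindent\textbf{Step 2: $y$ cannot stay just above $\theta$.}
Let $\eta=1/(4K)$. We show that every calibrated scheme has $y\notin(\theta,\theta^{1+\eta})$ with probability at least an absolute positive constant.

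Write a signal as $\theta^u/2$ with $u\in[0,K]$. Its \emph{level} is the integer $k$ with $k<u\le k+1$, or $k=0$ if $u=0$. Call it \emph{early} if $u\le k+1/2+k\eta$, and \emph{late} otherwise. Early signals have $u\le K-1/4$ and late signals have $u>1/2$. So for some constant $\gamma\in(0,1)$, early signals are at most $1-\gamma$ and late signals are at least $1/2+\gamma$.

Let $B=2/\gamma$. On signals of level $k$, define $\psi=B^k$ if the signal is early and $\psi=-B^{K-k}$ if it is late. Put
\[
Z=\sum_{i=1}^2(r_i-s_i)\,\psi(s_i)=(1-s_+)\,\psi(s_+)-(s_--\tfrac12)\,\psi(s_-).
\]
Then $|Z|\le B^K$, and calibration gives $\E[Z]=0$. Suppose that $\theta<y<\theta^{1+\eta}$ and that $s_-$ has level~$k$.
\begin{itemize}
\item If $s_-$ is early, then $s_+$ is early of level $k+1$, so $Z\ge\gamma B^{k+1}-B^k\ge1$.
\item If $s_-$ is late, then $s_+$ has level at least $k+1$, so $Z\ge\gamma B^{K-k}-B^{K-k-1}\ge1$.
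\end{itemize}
It follows that $\Pr[y\notin(\theta,\theta^{1+\eta})]\ge1/(1+B^K)$.

\medskip\noindent\textbf{Step 3: short fractions stay away from $\theta$.}
With $T$-bit signals, $y$ is a fraction whose denominator is below $4^T$. Since $\theta$ is irrational, $|y^K-2|\ge4^{-KT}$, and so $|y-\theta|\ge2^{-O(T)}$. By Step~1, every such $y$ outside $(\theta,\theta^{1+\eta})$ has $G(\theta)-G(y)=\Omega(1/\log^2T)$. By Step~2, this happens with probability bounded below by a positive constant.
\end{proof}

\end{document}
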